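\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title{On a Set Identity for Placement Delivery Arrays in Centralized Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coded caching lowers the load of a shared link at the price of cutting each
file into many packets. Yan, Cheng, Tang and Chen measured this price by means
of placement delivery arrays (PDAs). They proved that a regular PDA for $K$
users with the largest possible coding gain $KM/N+1$ has at least
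$\binom{K}{KM/N}$ rows. They also proved that, for $M/N=1/q$ or $(q-1)/q$,
giving up one unit of gain saves an exponential factor in the number of rows.
This paper gives short, self-contained proofs of both results. Firstly, the
defining condition of a PDA is rewritten as the statement that a certain
difference of two sets is a singleton. Secondly, this identity yields the lower
bound by one exchange of two columns, in place of the original induction on the
gain. Thirdly, the identity verifies both constructions, including their
regularity, from a single bijection.
\end{abstract}

\begin{IEEEkeywords}
Placement Delivery Array, Centralized Coded Caching, Subpacketization.
\end{IEEEkeywords}

\section{Introduction}

A network can relieve its busy hours by storing content near the users
beforehand. Maddah-Ali and Niesen \cite{MN} showed that, if the stored content
is chosen well, one coded transmission can serve many users with different
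requests. When each of $K$ users stores a fraction $t/K$ of the library, their
scheme serves $t+1$ users at a time. However, it cuts each file into
$\binom Kt$ packets.

Yan, Cheng, Tang and Chen \cite{YCTC} introduced the \emph{placement delivery
array (PDA)} to study this cost, and obtained two principal results.
\begin{itemize}
\item[R1.] A regular PDA has gain at most $t+1$, and gain $t+1$ requires at
least $\binom Kt$ packets \cite[Lemma 1 and Theorem 3]{YCTC}.
\item[R2.] For $K=q(m+1)$ and $t/K=1/q$ or $(q-1)/q$, two explicit regular PDAs
have gain $t$ with only $q^m$ and $(q-1)q^m$ packets, respectively
\cite[Theorems 4 and 5]{YCTC}.
\end{itemize}

The proof of R1 in \cite{YCTC} is an induction on the gain. It selects a column
by averaging, splits the array into blocks, and shows that one block inherits
the hypotheses. Cheng, Yan, Tang and Jiang \cite{CYTJ} removed the regularity
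assumption by reducing to that result. Do Duc, Shao and Xing \cite{DSX} proved
a related bound for symmetric uncoded caching schemes, under a restriction on
the cache size.

The proof of R2 in \cite{YCTC} computes intersections of partitions, separately
for the two arrays. Several simplifications are known, and this paper uses
their ideas. Tang and Ramamoorthy \cite{TR} independently obtained the first
scheme from the single parity check code. Shangguan, Zhang and Ge \cite{SZG}
observed, through a hypergraph characterization of PDAs, that the second array
comes from the first by interchanging rows and labels; see also \cite{CYTJ}.
Cheng, Wang, Zhong and Wang \cite{CWZW} defined the entries by overwriting
coordinates of the row index. The shortest earlier route to R2 that we know is
to verify the first array in the framework of \cite{CWZW}, determine its
parameters, and then apply the interchange principle.

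In this paper, R1 and R2 are both derived from the identity \eqref{eq:key}
below. For R1, the identity shows that the sets of stars of the rows are closed
under exchanging one element, so that every $t$-set occurs. The induction, the
choice of a column and the block decomposition all disappear. For R2, the
arrays and their coordinates are known, and the saving is a more modest one in
the verification. One bijection exhibits both sets in \eqref{eq:key} for both
arrays. The gain is then read off as the size of a set, and no interchange
principle is needed. No result from the literature is assumed.

Section \ref{sec:model} recalls the model, and Section \ref{sec:pda} proves the
identity. Sections \ref{sec:opt} and \ref{sec:con} prove R1 and R2,
respectively. Section \ref{sec:perf} compares the resulting schemes, and
Section \ref{sec:end} concludes. Theorems 1--5 are numbered as in \cite{YCTC}.

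\textbf{Notations}: Write $[a,b]=\{a,\dots,b\}$ and $[a,b)=\{a,\dots,b-1\}$.
The integers modulo $q$ form $\mathbb Z_q$, identified with $[0,q)$. The
integer $\sum_i c_iq^i$ with digits $c_i\in[0,q)$ is written
$(c_r,\dots,c_0)_q$, and $\oplus$ is bitwise XOR.

\section{Network Model And Ali-Niesen Scheme}\label{sec:model}

A server holds $N$ files $W_0,\dots,W_{N-1}$ of equal size and broadcasts to a
set $\cK$ of $K$ users. Each user has room for $M$ files. A scheme has two
phases.
\begin{enumerate}
\item \emph{Placement.} Each file $W_n$ is cut into $F$ equal packets
$W_{n,j}$, and each user stores at most $MF$ packets.
\item \emph{Delivery.} Each user $k$ names a file $W_{d_k}$. The server
broadcasts at most $RF$ coded packets, from which every user must recover its
file. The number $R$ is the \emph{rate}.
\end{enumerate}
When $t=KM/N$ is an integer, the Ali-Niesen scheme \cite{MN} indexes the
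packets of a file by the $t$-subsets $\cT$ of $\cK$ and stores $W_{n,\cT}$ at
the users in $\cT$. For each $(t+1)$-subset $\cU$ it sends
$\bigoplus_{k\in\cU}W_{d_k,\cU\setminus\{k\}}$.

\section{Placement Delivery Array}\label{sec:pda}

\begin{definition}[\cite{YCTC}]
Let $K,F,Z,S$ be positive integers. Let $\mathbf P=[p_{j,k}]$ have $F$ rows and
columns indexed by $\cK$, each entry being a star $*$ or one of $S$ labels.
Then $\mathbf P$ is a $(K,F,Z,S)$ \emph{PDA} if:
\begin{itemize}
\item[C1.] every column contains exactly $Z$ stars;
\item[C2.] every label is used;
\item[C3.] if distinct cells $(j,k)$ and $(j',k')$ carry the same label, then
$j\ne j'$, $k\ne k'$ and $p_{j,k'}=p_{j',k}=*$.
\end{itemize}
If every label is used exactly $g$ times, then $\mathbf P$ is \emph{regular}
with \emph{coding gain} $g$, and is called a $g$-$(K,F,Z,S)$ PDA.
\end{definition}

Attach a set of columns to each row $j$ and to each label $s$:
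\[
\cT_j=\{k: p_{j,k}=*\},\qquad
\cU_s=\{k: s\text{ occurs in column }k\}.
\]
Call $\cT_j$ the \emph{star set} of row $j$.

\begin{lemma}\label{lem:key}
An array satisfies C3 if and only if no column repeats a label and
\begin{equation}\label{eq:key}
\cU_s\setminus\cT_j=\{k\}\qquad\text{whenever }p_{j,k}=s .
\end{equation}
In that case each label $s$ is used exactly $|\cU_s|$ times.
\end{lemma}

\begin{proof}
The requirement $k\ne k'$ in C3 says that no column repeats a label, which also
gives the last assertion. If $p_{j,k}=s$, then $k\in\cU_s\setminus\cT_j$
automatically. So \eqref{eq:key} says exactly that $p_{j,k'}=*$ whenever
$p_{j,k}=p_{j',k'}=s$ and $k'\ne k$. This is the star requirement in C3, and it
forces $j\ne j'$.
\end{proof}

Lemma \ref{lem:key} is only a reformulation of C3. Related reformulations are
\cite[Lemma 3]{YCTC} and the description by three binary matrices due to Song,
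Cai and Shi \cite{SCS}.

\begin{theorem}\label{thm:scheme}
A $(K,F,Z,S)$ PDA gives a caching scheme with $F$ packets per file, $M/N=Z/F$
and $R=S/F$.
\end{theorem}

\begin{proof}
Store $W_{n,j}$ at the users in $\cT_j$, for every $n$. Each user then holds
$NZ$ packets. For each label $s$, send $\bigoplus_{p_{j,k}=s}W_{d_k,j}$. If
user $k$ lacks $W_{d_k,j}$, then $p_{j,k}$ is a label $s$. Any other summand of
that signal comes from a cell $(j',k')$ with $k'\ne k$, and
$k\in\cU_s\setminus\{k'\}\subseteq\cT_{j'}$. So user $k$ can cancel it.
\end{proof}

\section{The Ali-Niesen PDA And Its Optimality}\label{sec:opt}

Let $0<t<K$. Index the rows of $\mathbf D^{K,t}$ by the $t$-subsets $\cT$ of
$\cK$. Put a star in cell $(\cT,k)$ if $k\in\cT$, and put the label
$\cT\cup\{k\}$ there otherwise. The scheme of Theorem \ref{thm:scheme} is then
the Ali-Niesen scheme.

\begin{theorem}\label{thm:AN}
The array $\mathbf D^{K,t}$ is a
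$(t+1)$-$\bigl(K,\binom Kt,\binom{K-1}{t-1},\binom K{t+1}\bigr)$ PDA.
\end{theorem}

\begin{proof}
Column $k$ has $\binom{K-1}{t-1}$ stars and lists each $(t+1)$-set containing
$k$ once. Thus the set attached to a row or label is that row or label itself,
and \eqref{eq:key} reads $(\cT\cup\{k\})\setminus\cT=\{k\}$.
\end{proof}

The next theorem is R1. It shows that no regular PDA with the same $K$ and
$Z/F$ has a larger gain, or has the same gain with fewer rows.

\begin{theorem}\label{thm:lower}
Let $\mathbf P$ be a $g$-$(K,F,Z,S)$ PDA and put $t=KZ/F$. Then $g\le t+1$. If
$g=t+1$, then every $t$-subset of $\cK$ is the star set of some row, and hence
\[
F\ge\binom Kt .
\]
\end{theorem}

\begin{proof}
A row containing a label has at least $g-1$ stars by \eqref{eq:key}. Any other
row has $K\ge g$ stars. The average number of stars in a row is $t$, so
$g-1\le t$.

Suppose $g-1=t$. Then every row has exactly $t$ stars. Since $|\cU_s|=t+1$,
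\eqref{eq:key} becomes
\begin{equation}\label{eq:tight}
\cT_j=\cU_s\setminus\{k\}\qquad\text{whenever }p_{j,k}=s .
\end{equation}
Take any row $j$ and any columns $k\notin\cT_j$ and $l\in\cT_j$, and let
$s=p_{j,k}$. By \eqref{eq:tight}, $\cU_s=\cT_j\cup\{k\}$. So $s$ also occurs in
column $l$, say in row $j'$. By \eqref{eq:tight} again,
\[
\cT_{j'}=(\cT_j\cup\{k\})\setminus\{l\}.
\]
Thus replacing any element of a star set by any element outside it gives
another star set. Every $t$-set can be reached from a given one by such
replacements, so every $t$-set is a star set.
\end{proof}

\begin{remark}
The second paragraph of the proof does not use C1. It therefore also proves
\cite[Lemma 2]{YCTC}, the statement on arrays with $g-1$ stars in each row that
is established there by induction.
\end{remark}

\section{The Two Constructions Of PDA}\label{sec:con}

Fix integers $q\ge2$ and $m\ge1$. For a word
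$\mathbf w=(w_0,\dots,w_m)\in\mathbb Z_q^{m+1}$, put
$\delta(\mathbf w)=w_m-(w_0+\dots+w_{m-1})$. Split the words into the parity
check code and its complement,
\[
\cX=\{\mathbf w:\delta(\mathbf w)=0\},\qquad
\cY=\{\mathbf w:\delta(\mathbf w)\ne0\}.
\]
Any $m$ coordinates can be completed to a word of $\cX$ in exactly one way. In
particular, $|\cX|=q^m$ and $|\cY|=(q-1)q^m$.

The users are the $K=q(m+1)$ pairs in $\cK=[0,m]\times\mathbb Z_q$. Each word
determines a set of $m+1$ users, namely its graph
$\Gamma(\mathbf w)=\{(u,w_u):u\in[0,m]\}$. For $k=(u,v)\in\cK$, let
\[
\cX_k=\{\mathbf x\in\cX:k\notin\Gamma(\mathbf x)\},\qquad
\cY_k=\{\mathbf y\in\cY:k\in\Gamma(\mathbf y)\}.
\]
Then $|\cX_k|=(q-1)q^{m-1}$: choose $x_u\ne v$ and $m-1$ further coordinates.

Overwriting coordinate $u$ with $v$ is a bijection $\pi_k:\cX_k\to\cY_k$.
Indeed, once the other coordinates are fixed, exactly one value $c$ of
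coordinate $u$ gives a word of $\cX$. If $c=v$, then neither $\cX_k$ nor
$\cY_k$ has a word with those other coordinates. If $c\ne v$, then each has
exactly one, and $\pi_k$ sends the first to the second. Since only coordinate
$u$ changes,
\begin{equation}\label{eq:graph}
\Gamma(\mathbf y)\setminus\Gamma(\mathbf x)=\{k\}
\qquad\text{whenever }\mathbf y=\pi_k(\mathbf x).
\end{equation}
The two arrays are the tables of the maps $\pi_k$ and of their inverses.

\subsection{Construction For $M/N=1/q$}

\textbf{Construction A}: The array $\mathbf A^{q,m}$ has rows $\cX$ and labels
$\cY$. Cell $(\mathbf x,k)$ contains $\pi_k(\mathbf x)$ if
$\mathbf x\in\cX_k$, and a star otherwise.

\begin{theorem}\label{thm:A}
The array $\mathbf A^{q,m}$ is an
$(m+1)$-$\bigl(q(m+1),\,q^m,\,q^{m-1},\,q^{m+1}-q^m\bigr)$ PDA, with rate
$q-1$.
\end{theorem}

\begin{proof}
Column $k$ lists $\cY_k$ without repetition in the rows $\cX_k$. Hence
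$Z=|\cX|-|\cX_k|=q^{m-1}$, and
\[
\cT_{\mathbf x}=\Gamma(\mathbf x),\qquad \cU_{\mathbf y}=\Gamma(\mathbf y).
\]
So \eqref{eq:key} is \eqref{eq:graph}, and the gain is
$|\cU_{\mathbf y}|=m+1$. The rate is $|\cY|/|\cX|=q-1$.
\end{proof}

\begin{example}
For $q=m=2$, with words written as $w_0w_1w_2$, the array is
\[
\begin{array}{c|cccccc}
 &(0,0)&(0,1)&(1,0)&(1,1)&(2,0)&(2,1)\\\hline
000& *  &100& *  &010& *  &001\\
101&001& *  & *  &111&100& *  \\
011& *  &111&001& *  &010& *  \\
110&010& *  &100& *  & *  &111
\end{array}
\]
It has gain $3$ and $4$ rows. By Theorem \ref{thm:lower}, gain $4$ with the
same users and cache size would need $20$ rows.
\end{example}

\subsection{Construction For $M/N=(q-1)/q$}

\textbf{Construction B}: The array $\mathbf B^{q,m}$ has rows $\cY$ and labels
$\cX$. Cell $(\mathbf y,k)$ contains $\pi_k^{-1}(\mathbf y)$ if
$\mathbf y\in\cY_k$, and a star otherwise.

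\begin{theorem}\label{thm:B}
The array $\mathbf B^{q,m}$ is a
$(q-1)(m+1)$-$\bigl(q(m+1),\,(q-1)q^m,\,(q-1)^2q^{m-1},\,q^m\bigr)$ PDA, with
rate $1/(q-1)$.
\end{theorem}

\begin{proof}
Column $k$ lists $\cX_k$ without repetition in the rows $\cY_k$. Hence
$Z=|\cY|-|\cX_k|=(q-1)^2q^{m-1}$, and
\[
\cT_{\mathbf y}=\cK\setminus\Gamma(\mathbf y),\qquad
\cU_{\mathbf x}=\cK\setminus\Gamma(\mathbf x).
\]
So $\cU_{\mathbf x}\setminus\cT_{\mathbf y}
=\Gamma(\mathbf y)\setminus\Gamma(\mathbf x)$, and \eqref{eq:key} is again
\eqref{eq:graph}. The gain is $|\cU_{\mathbf x}|=(q-1)(m+1)$, and the rate is
$|\cX|/|\cY|=1/(q-1)$.
\end{proof}

\begin{remark}
These are the arrays of \cite{YCTC}, entry by entry. To see this, give user
$(u,v)$ the number $uq+v$, give $\mathbf x\in\cX$ the number
$(x_{m-1},\dots,x_0)_q$, and give $\mathbf y\in\cY$ the number
$(\delta(\mathbf y)-1,y_{m-1},\dots,y_0)_q$. Below, digits are computed modulo
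$q$ and $\sigma=j_0+\dots+j_{m-1}$.

Row $j=(j_{m-1},\dots,j_0)_q$ of $\mathbf A^{q,m}$ is the word
$(j_0,\dots,j_{m-1},\sigma)$. Overwriting coordinate $u$ with $v$ makes
$\delta$ equal to $j_u-v$ if $u<m$, and to $v-\sigma$ if $u=m$. Therefore
\[
a_{j,uq+v}=
\begin{cases}
(j_u-v-1,j_{m-1},\dots,j_{u+1},v,j_{u-1},\dots,j_0)_q,& u<m,\ j_u\ne v,\\
(v-\sigma-1,j_{m-1},\dots,j_0)_q,& u=m,\ \sigma\ne v,\\
*,&\text{otherwise}.
\end{cases}
\]
Row $j=(j_m,\dots,j_0)_q$ of $\mathbf B^{q,m}$ is the word
$(j_0,\dots,j_{m-1},\sigma+j_m+1)$, which has $\delta=j_m+1$. Restoring
$\delta=0$ adds $j_m+1$ to coordinate $u$ if $u<m$, and changes only the last
coordinate if $u=m$. Therefore
\[
b_{j,uq+v}=
\begin{cases}
(j_{m-1},\dots,j_{u+1},j_u+j_m+1,j_{u-1},\dots,j_0)_q,& u<m,\ j_u=v,\\
(j_{m-1},\dots,j_0)_q,& u=m,\ \sigma+j_m=v-1,\\
*,&\text{otherwise}.
\end{cases}
\]
These are the defining formulas of Constructions A and B in \cite{YCTC}.
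\end{remark}

\section{Performance Analysis}\label{sec:perf}

For completeness, we recover the comparison with the Ali-Niesen scheme made in
\cite{YCTC}. Let $K=q(m+1)$, let $\mu=M/N$ be $1/q$ or $(q-1)/q$, and put
$t=K\mu$. In either case, the array of Section \ref{sec:con} has
\[
g=t,\qquad F=\mu\,q^{K/q},\qquad R=\frac{K-t}{t},
\]
whereas the Ali-Niesen scheme has gain $t+1$, $F_{A\text{-}N}=\binom Kt$ and
rate $(K-t)/(t+1)$. The gain thus drops by one, and the rate grows by the
factor $1+1/t$.

The number $\binom Kt\mu^t(1-\mu)^{K-t}$ is the largest of the $K+1$ terms in
the expansion of $(\mu+(1-\mu))^K$, so it lies between $1/(K+1)$ and $1$. For
both values of $\mu$,
\[
\mu^{-t}(1-\mu)^{-(K-t)}=q^{K/q}\Bigl(\frac q{q-1}\Bigr)^{K(q-1)/q}.
\]
Consequently,
\[
\frac{F_{A\text{-}N}}{F}\ge\frac1{K+1}\Bigl(\frac q{q-1}\Bigr)^{K(q-1)/q}
\ge\frac{2^{K/q}}{K+1},
\]
which is exponential in $K$ for fixed $q$.

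\section{Conclusions}\label{sec:end}

In this paper, the lower bound and the two constructions of \cite{YCTC} were
proved at full strength from the identity $\cU_s\setminus\cT_j=\{k\}$. At gain
$t+1$, the identity forces $\cT_j\subset\cU_s$, and exchanges then produce all
$\binom Kt$ star sets. At gain $t$, the two sets may have the same size. The
graphs of $q$-ary words, and their complements, then satisfy the identity with
exponentially fewer rows.

\end{document}
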